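\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathbf g}
\newcommand{\hg}{\widehat{\mathbf g}}
\newcommand{\zg}{\mathring{\mathbf g}}
\newcommand{\cg}{\check g}
\newcommand{\mcM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary space-times with large twist]{Non-singular stationary vacuum space-times with a negative cosmological constant and arbitrarily large twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

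\begin{abstract}
We prove, in all space-time dimensions at least four, that every stationary conformal infinity with a free spacelike circle symmetry and timelike group orbits has a finite quotient which bounds a geodesically complete, horizon-free vacuum space-time with a negative cosmological constant. No smallness or non-degeneracy condition is imposed on the data, which may contain ergoregions or closed timelike curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a stationary Lorentzian metric $\hg$ on $\R\times\Sigma$, one would like to find a solution of
\begin{equation}\label{EE}
\Ric(\g)=-n\g
\end{equation}
in dimension $n+1$ which has neither singularities nor horizons, and whose conformal infinity is $\hg$. Chru\'sciel and Delay \cite[Theorem~1.1]{CD} solved this problem for $\hg=-(dt+\widehat\theta)^2+\widehat g$ under two hypotheses: the static metric $-dt^2+\widehat g$ must bound a non-degenerate static solution, and the twist $\widehat\theta$ must be small. The Killing vector $\partial_t$ is then timelike everywhere.

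Their theorem has since been extended to matter fields \cite{CDK3} and to black holes \cite{CDK4}, and more backgrounds have been shown to be non-degenerate \cite{CDKnd}. In all these works the twist remains small. The large-data result of \cite{ACD} concerns static metrics in dimension four. For large rotation the horizon-free solutions that we know of in the literature are either explicit and highly symmetric, as in \cite{FGL}, or numerical \cite{MS,CHS}. The purpose of this paper is to prove an existence theorem, in every dimension $n\geq3$, in which the twist is arbitrary, no non-degeneracy is assumed, and $\partial_t$ need not be timelike.

We call a solution of \eqref{EE} \emph{non-singular} if it is smooth and geodesically complete, and if each of its points is joined to conformal infinity by timelike curves in both time directions. The last condition excludes horizons. Our main result is the following.

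\begin{theorem}\label{main}
Let $n\geq3$. Let a torus $T$ act on a closed connected manifold $\Sigma$ of dimension $n-1$, and suppose that a circle $S^1\subset T$ acts freely. Let $\hg$ be any smooth Lorentzian metric on $\R\times\Sigma$, invariant under $G=\R\times T$, such that the orbits of $S^1$ are spacelike and such that at each point some generator of $G$ is timelike.

Then, for every sufficiently large integer $q$, the quotient $(\R\times\Sigma/\Z_q,\hg)$ is the conformal infinity of a non-singular $G$-invariant solution $\g$ of \eqref{EE} on $\R\times M_q$, where $M_q$ is the $\R^2$-bundle over $\Sigma/S^1$ with boundary $\Sigma/\Z_q$.

If $\partial_t$ is timelike for $\hg$, then it is timelike for $\g$. If the level sets of $t$ are spacelike for $\hg$, then they are spacelike for $\g$.
\end{theorem}

The solutions also come in open families for which no symmetry other than stationarity is required.

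\begin{theorem}\label{main2}
Let $n\geq3$, let $(Y,g_Y)$ be a closed connected Riemannian manifold of dimension $n-2$, let $\widehat\theta$ be any smooth one-form on $Y$, and let $A$ be a connection form on a principal circle bundle $\Sigma\to Y$. There exists $\ell_0>0$ with the following property. If $0<\ell\leq\ell_0$, then every smooth $t$-independent metric on $\R\times\Sigma$ which is $\ell_0$-close in $C^6$ to
\[
\ell^{-2}\big(-(dt+\widehat\theta)^2+g_Y\big)+A^2
\]
is the conformal infinity of a non-singular solution of \eqref{EE} on $\R\times M_1$, for which $\partial_t$ is a timelike Killing vector. The $C^6$ norm is that of $\ell^{-2}(dt^2+g_Y)+A^2$.
\end{theorem}

Both statements follow from Theorem~\ref{imp} below, which also contains the theorem of \cite{CD} for $n\geq3$, with smallness measured in $C^6$; see Remark~\ref{RCD}. The solutions are locally unique up to diffeomorphism (Section~\ref{Suni}). They have a $C^2$ conformal completion, and are polyhomogeneous when $\partial_t$ is timelike up to the boundary (Section~\ref{Sphg}).

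As an example, Theorem~\ref{main} applies to the differentially rotating metric
\[
\hg=-dt^2+g_Y+(d\psi-\Omega\,dt)^2
\]
on $\R\times Y\times S^1$, for \emph{every} smooth function $\Omega$ on $Y$. If $\max\Omega-\min\Omega>2$, each vector $\partial_t+c\,\partial_\psi$ is spacelike somewhere. One then obtains stably causal vacuum space-times with an ergoregion and no horizon. In Theorem~\ref{main2} there are closed timelike curves, for small $\ell$, when the integral of $\widehat\theta$ along some loop exceeds its length. On odd-dimensional spheres with the Hopf action, Theorem~\ref{main} extends the Eguchi--Hanson solitons \cite{CM}, for large $q$, from the round metric to all Hopf-invariant stationary data satisfying its hypotheses.

The price for arbitrary twist is that one circle of conformal infinity has to be short, and we do not estimate how short. In particular we obtain no result for large twist over a round sphere. The numerical solutions with ergoregions in \cite{MS,CHS} cease to exist at a finite amplitude, which suggests that one cannot always take $q=1$ in Theorem~\ref{main}.

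The proof fills each circle with a copy of the AdS soliton \cite{HM}. This ansatz is familiar at a formal level. With a time circle in place of a spatial one it is the equilibrium case of the fluid/gravity expansion \cite{BHMR,BBB}, and the relation between Eguchi--Hanson solitons and the AdS soliton is discussed in \cite{DHKM}. The same building block appears in Anderson's Dehn filling \cite{And}. To obtain exact solutions we have to invert the linearised operator uniformly in $q$, although no single Killing vector need be timelike. We invert it locally, in a frame adapted to a different generator of $G$ at each point, and average the result over $T$. The local problem becomes Riemannian by the observation of \cite{CD} that the stationary linearised operator is a Lichnerowicz Laplacian. Its invertibility rests on a spectral gap for the soliton, Proposition~\ref{gap}. That proposition also gives non-degeneracy of the toroidal Riemannian Kottler metrics for all masses and dimensions, which is conjectured in \cite{CDKnd} and proved there in dimension four and for restricted masses.

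\section{Definitions, notations and conventions}

Throughout, $n\geq3$ and $\alpha=1/2$. We write $(\cR h)_{ij}=R_{ikjl}h^{kl}$, with the sign for which $\cR g=\Ric(g)$. For a metric satisfying \eqref{EE} the Lichnerowicz Laplacian obeys
\[
\Delta_L+2n=\nabla^*\nabla-2\cR\;.
\]

\subsection{Models}

Let $1\leq k\leq n-1$, and write points of $\R^k$ as $x=(x^0,x')$, with Minkowski metric $\eta=-(dx^0)^2+|dx'|^2$. Let $X$ be the interior of a compact connected manifold $\overline X$ with non-empty boundary, of dimension $n+1-k$. A \emph{model} is a solution of \eqref{EE} on $\R^k\times X$ of the form
\[
\zg=g_X+b^2\eta\;,
\]
where $g_X$ is a Riemannian metric and $b$ a positive function on $X$. We require that, in a collar $[0,\rho_0)\times\partial X$,
\begin{equation}\label{FG}
\begin{gathered}
g_X=\rho^{-2}(d\rho^2+\sigma_\rho)\;,\\
\sigma_\rho=\sigma+\rho^2\sigma_2+O(\rho^3)\;,\qquad
\rho^2b^2=1+\rho^2b_2+O(\rho^3)\;.
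\end{gathered}
\end{equation}
The coefficients are smooth on $\partial X$, and the error estimates are assumed to survive any number of derivatives $\rho\partial_\rho$ and of derivatives along $\partial X$. A model comes with a circle action on $\overline X$, possibly trivial, which preserves $g_X$, $b$ and $\rho$. Its generator, of period $2\pi$, is denoted by $\zeta$.

The Riemannian metric $\cg=g_X+b^2\big((dx^0)^2+|dx'|^2\big)$ is also Einstein. It is complete and has bounded geometry. We let $C^{l,\alpha}_\delta$ be the space of tensor fields $u$ for which $b^\delta u$ has finite $C^{l,\alpha}$ norm with respect to $\cg$, and we denote that norm by $\|u\|_{l,\delta}$. On compact quotients these are the spaces of \cite{Lee}.

A tensor field is \emph{stationary} if it does not depend on $x^0$, and its $L^2$ norm is then taken over $0\leq x^0\leq1$. The model is \emph{non-degenerate} if $P=\Delta_L(\cg)+2n$ satisfies
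\begin{equation}\label{ND}
\|u\|_{L^2}\leq C\|Pu\|_{L^2}
\end{equation}
for all smooth stationary $u$ with compact support in $\R^{k-1}\times X$.

The basic example is the AdS soliton. Here $k=n-1$, $X=\R^2$, and
\begin{equation}\label{soliton}
g_X=\frac{db^2}{F}+\frac4{n^2}F\,d\psi^2\;,\qquad F=b^2-b^{2-n}\;,\qquad b\geq1\;,
\end{equation}
with $\psi$ of period $2\pi$ and $\zeta=\partial_\psi$. Setting $b=\rho^{-1}(1+\rho^n/4)^{2/n}$ gives \eqref{FG}, with $\sigma=4n^{-2}d\psi^2$.

\subsection{Bundles of models}

Let $\Sigma\to Y$ be a principal circle bundle over a closed connected manifold of dimension $k-1$. Let a torus $T$, possibly trivial, act on $\Sigma$ and commute with the structure group, and set $G=\R\times T$. Let $\gamma$ be a $G$-invariant Lorentzian metric on $\R\times Y$, and let $A$ be a $G$-invariant connection form on $\R\times\Sigma$. We call these data \emph{admissible} in either of the following cases:
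\begin{enumerate}
\item[(I)] $T$ contains the structure group, and at each point of $\R\times Y$ some generator of $G$ is timelike;
\item[(II)] $T$ is trivial, $\partial_t$ is timelike, and $A(\partial_t)=0$.
\end{enumerate}

For an integer $q\geq1$ let $M_q$ be the bundle with fibre $X$ associated with $\Sigma$, the structure group acting on $X$ through its $q$-th power. The group $G$ acts on $\mcM=\R\times M_q$, and $b$ and $\rho$ define invariant functions there. In a local trivialisation write $A=d\psi+a$, denote points of $X$ by $z$, and put $Dz=dz+q\,a\,\zeta$. For $\epsilon>0$ the expressions
\begin{equation}\label{KK}
\g_{\epsilon,q}=g_X(Dz,Dz)+\epsilon^{-2}b^2\gamma\;,\qquad
\hg_{\epsilon,q}=\sigma(Dz,Dz)+\epsilon^{-2}\gamma
\end{equation}
define a $G$-invariant metric on $\mcM$ and its conformal infinity. We always assume that
\[
q\epsilon\leq n\;.
\]
Constants $c$, $C$ may depend on the model and on the admissible data, but never on $\epsilon$ or $q$.

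Fix a $T$-invariant Riemannian metric $g_Y$ on $Y$. Replacing $\gamma$ by $dt^2+g_Y$ in \eqref{KK} gives complete $G$-invariant Riemannian metrics $g^+$ on $\mcM$ and $\widehat g^{\,+}$ on its boundary. The norms $\|\cdot\|_{l,\delta}$ on $\mcM$ are defined with $g^+$, and boundary norms with $\widehat g^{\,+}$.

\begin{lemma}\label{charts}
For every $y\in Y$ a neighbourhood of the fibre over $(0,y)$ can be identified with $\{|x'|<c/\epsilon\}\times X\subset\R^k\times X$, in such a way that $b$ and $\rho$ are preserved, that $\partial_{x^0}$ is a constant multiple of a generator $K_y\in\partial_t+\operatorname{Lie}T$, and that
\begin{equation}\label{local}
\begin{gathered}
\g_{\epsilon,q}=g_X(Dz,Dz)+b^2\gamma_{\mu\nu}(\epsilon x')\,dx^\mu dx^\nu\;,\\
Dz=dz+q\epsilon\,a_\mu(\epsilon x')\,dx^\mu\,\zeta\;.
\end{gathered}
\end{equation}
Here $\gamma_{\mu\nu}(0)=\eta_{\mu\nu}$ and $a_\mu(0)=0$. The generators $K_y$, and the derivatives of $\gamma_{\mu\nu}$ and $a_\mu$ of each order, are bounded uniformly in $y$.
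\end{lemma}

\begin{proof}
In case (II) let $K_y=\partial_t$. In case (I), given $y_0$, choose a generator which is timelike at $(0,y_0)$. As this is an open condition, we may take it in $\partial_t+\operatorname{Lie}T$. It remains timelike at all $y$ near $y_0$. Subtracting a multiple of the generator of the structure group, we obtain $K_y$ with the same projection and with $A(K_y)=0$ over $(0,y)$.

Choose coordinates $y'$ centred at $y$, and a local section $e$ of $\Sigma$ which is horizontal at $y$. The map
\[
(t,y',z)\mapsto\exp(tK_y)\cdot\big(0,[e(y'),z]\big)
\]
is an embedding. In these coordinates $\gamma$ and $a$ do not depend on $t$, and $a=0$ at $y'=0$. Since $K_y$ is timelike, a linear change $(t,y')\mapsto(\lambda t+\mu(y'),\Lambda y')$ turns $\gamma$ into $\eta$ at $y'=0$. Dilating the new coordinates by $\epsilon^{-1}$ gives \eqref{local}. Finitely many points $y_0$ suffice, so all choices can be made uniformly.
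\end{proof}

For every $l$ we have $\zeta\in C^{l,\alpha}_{-1}$ and $dx^\mu\in C^{l,\alpha}_1$. Hence, in these charts,
\begin{equation}\label{close}
\|\g_{\epsilon,q}-\zg\|_{l,0}\leq C_l\,\epsilon R
\quad\text{on }\{|x'|\leq R\}\;,\qquad 1\leq R\leq c/\epsilon\;.
\end{equation}
For the same reason $g^+$ is uniformly equivalent to $\cg$ and has uniformly bounded derivatives. Thus the H\"older norms of the two metrics are uniformly equivalent, and $g^+$ has uniformly bounded geometry.

\section{Isomorphism theorems}

We use the following result of Lee \cite[Theorem~C, Propositions~D--F]{Lee}. On a $C^{2,\alpha}$ conformally compact Riemannian manifold satisfying \eqref{EE}, consider $\Delta_L+2n$ on symmetric two-tensors and $\nabla^*\nabla+n$ on vector fields. Both operators are Fredholm of index zero from $H^2$ to $L^2$, and from $C^{2,\alpha}_\delta$ to $C^{0,\alpha}_\delta$ for $0<\delta<n$. In each case the kernel equals the $L^2$-kernel. In our setting interior Schauder estimates extend this to $C^{l+2,\alpha}_\delta\to C^{l,\alpha}_\delta$ for every $l$.

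\subsection{A spectral gap for the AdS soliton}

\begin{proposition}\label{gap}
Let $\cg$ be the Riemannian metric of the AdS soliton, or its quotient by a discrete group of translations of $\R^{n-1}$. For all smooth compactly supported symmetric two-tensors $h$,
\[
\int\langle(\Delta_L+2n)h,h\rangle\geq\frac16\int|h|^2\;.
\]
In particular the AdS soliton is a non-degenerate model.
\end{proposition}

\begin{proof}
Put $s=b^{-n}\in(0,1]$. By Lemma~\ref{curv},
\begin{equation}\label{Rbound}
\langle\cR h,h\rangle\leq\Big(1+\frac{(n-2)(n+1)}2\,s\Big)|h|^2\;.
\end{equation}
We bound $\int|\nabla h|^2$ from below in two ways. The first is Koiso's \cite{Koiso}. Integrating by parts and commuting derivatives gives
\begin{equation}\label{koiso}
\int|\nabla h|^2\geq\int\nabla_kh_{ij}\nabla^ih^{kj}
=\int\big(|\operatorname{div}h|^2+n|h|^2+\langle\cR h,h\rangle\big)\;.
\end{equation}
Next, for any smooth $f>0$ one has $\int|\nabla h|^2\geq\int|\nabla|h||^2\geq\int(-\Delta f/f)|h|^2$. With $f=b^{-\nu}$ and Lemma~\ref{curv} this reads
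\begin{equation}\label{hardy}
\int|\nabla h|^2\geq\int\big(\nu(n-\nu)+\nu^2s\big)|h|^2\;.
\end{equation}
Take $\nu=n-\frac12$, and add $\frac1n$ times \eqref{koiso} to $\frac{n-1}n$ times \eqref{hardy}. Using \eqref{Rbound} we find $\int\langle(\Delta_L+2n)h,h\rangle\geq\int m(s)|h|^2$, where
\[
m(s)=1+\frac{n-1}n\big(\nu(n-\nu)+\nu^2s\big)-\frac{2n-1}n\Big(1+\frac{(n-2)(n+1)}2\,s\Big)\;.
\]
The function $m$ is affine, with
\[
m(0)=\frac{(n-1)(2n-5)}{4n}\geq\frac16\;,\qquad m(1)=1\;.
\]
This proves the inequality. Applying it with $x^0$ periodic gives \eqref{ND}.
\end{proof}

\subsection{Isomorphisms on a model}

For a Lorentzian metric $\g$ we set
\[
L_\g=\Delta_L(\g)+2n\;,\qquad B_\g=-\Box_\g-\Ric(\g)\;,
\]
acting respectively on symmetric two-tensors and on vector fields.

\begin{theorem}\label{isomodel}
Let $\zg$ be a non-degenerate model, let $l\geq0$ and $0<\delta<n$. On stationary tensor fields, $L_{\zg}$ and $B_{\zg}$ are isomorphisms from $C^{l+2,\alpha}_\delta$ to $C^{l,\alpha}_\delta$.
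\end{theorem}

\begin{proof}
All tensor fields in this proof are stationary unless stated otherwise. The substitution $x^0\mapsto ix^0$ turns $\zg$ into $\cg$, and multiplies a component with $j$ indices equal to $0$ by $i^{\pm j}$. The operators commute with the reflection $x^0\mapsto-x^0$, so they do not couple even $j$ to odd $j$. Therefore $L_{\zg}$ is conjugate to $\Delta_L(\cg)+2n$ by the map which changes the sign of $h_{00}$, while $B_{\zg}$ has the same components as $\nabla^*\nabla+n$ for $\cg$. Let $P$ be either of these two Riemannian operators. It satisfies \eqref{ND}, by hypothesis in the first case and by integration by parts in the second.

\smallskip\noindent\emph{Step 1.} Suppose that $Pu=0$, and that the $L^2$ norms of $u$ on the sets $\{|x'-x_0'|\leq1\}$ are bounded independently of $x'_0$. We claim that $u=0$. By elliptic estimates the same bound holds for $\nabla u$ and $\nabla^2u$. Let $w=\exp(-\mu\sqrt{1+|x'|^2})$, with $0<\mu\leq1$. Then $wu\in H^2$, and \eqref{ND} applies to $wu$ by density. Since $b$ is bounded below, $|\nabla w|+|\Delta w|\leq C\mu w$. Integrating $\langle Pu,w^2u\rangle=0$ by parts gives $\|w\nabla u\|_{L^2}\leq C\|wu\|_{L^2}$. Hence
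\[
\|wu\|_{L^2}\leq C\|[P,w]u\|_{L^2}\leq C\mu\|wu\|_{L^2}\;,
\]
and the claim follows on taking $\mu$ small.

\smallskip\noindent\emph{Step 2.} Make $x^0$ and $x'$ periodic, with any periods. Lee's theorem applies to the quotient. The elements of the kernel, stationary or not, lie in $C^{0,\alpha}_{\delta'}$ for all $\delta'<n$. By self-adjointness and the vanishing of the index, the range of $P$ is the annihilator of the kernel. By Step~1, every element of the kernel has zero average over $x^0$. So every stationary $f$ lies in the range, and averaging a solution over $x^0$ gives a stationary one. Thus $P$ is an isomorphism on stationary periodic tensor fields, for every weight in $(0,n)$.

\smallskip\noindent\emph{Step 3.} Let $\chi(x')$ be any translate of a fixed cut-off function. Since $|\nabla\chi|=O(b^{-1})$, the commutator $[P,\chi]$ is of first order and raises the weight by one. We regard $\chi u$ as a tensor field on one fixed periodic quotient and apply Step~2. Taking the supremum over translates gives
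\begin{equation}\label{semi}
\|u\|_{l+2,\delta}\leq C\big(\|Pu\|_{l,\delta}+\|u\|_{l+1,\delta-1}\big)\;.
\end{equation}
Because Step~2 holds for all weights, the same argument shows that a solution of $Pu=0$ in $C^{l+2,\alpha}_\delta$ belongs to $C^{l+2,\alpha}_{\delta'}$ whenever $\delta'\leq\delta+1$ and $\delta'<n$. Iterating, we reach a weight above $n/2$, and Step~1 gives $u=0$.

\smallskip\noindent\emph{Step 4.} We claim that $\|u\|_{l+2,\delta}\leq C\|Pu\|_{l,\delta}$. Otherwise there are $u_i$ with $\|u_i\|_{l+2,\delta}=1$ and $\|Pu_i\|_{l,\delta}\to0$. By \eqref{semi}, $\|u_i\|_{l+1,\delta-1}\geq c$, and the region $\{b\geq b_0\}$ contributes at most $C/b_0$ to this norm. After translations in $x'$, a subsequence therefore converges locally in $C^{l+2}$ to a non-zero element of the kernel in $C^{l+2,\alpha}_\delta$. This contradicts Step~3.

Finally, let $f\in C^{l,\alpha}_\delta$. Cut $f$ off outside $\{|x'|\leq R\}$, extend the result periodically with period $8R$, and solve by Step~2. The solutions are bounded independently of $R$ by the estimate just proved. A subsequence converges, as $R\to\infty$, to a solution of $Pu=f$ in $C^{l+2,\alpha}_\delta$.
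\end{proof}

\subsection{Uniform isomorphisms on the bundle}

\begin{theorem}\label{isobundle}
Fix a non-degenerate model, admissible data, $l\geq0$ and $\delta\in(0,n)$. There are $\epsilon_1,C>0$ such that the following holds. Let $\epsilon\leq\epsilon_1$, and let $\g$ be a $G$-invariant metric with $\|\g-\g_{\epsilon,q}\|_{l+2,0}\leq\epsilon_1$. Then, on $G$-invariant tensor fields, $L_\g$ and $B_\g$ are isomorphisms from $C^{l+2,\alpha}_\delta$ to $C^{l,\alpha}_\delta$, with inverses of norm at most $C$.
\end{theorem}

\begin{proof}
Let $P$ be one of the two operators, and $\mathring P$ the corresponding operator of the model. Choose a maximal $\sqrt\epsilon$-separated set $\{y_j\}$ in $(Y,g_Y)$. Choose a partition of unity $\chi_j$ subordinate to the balls $B(y_j,2\sqrt\epsilon)$, and cut-off functions $\widetilde\chi_j$ equal to one on $B(y_j,3\sqrt\epsilon)$ and supported in $B(y_j,4\sqrt\epsilon)$. We may assume that their derivatives of order $i$ are $O(\epsilon^{-i/2})$.

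Regard $\chi_j$ and $\widetilde\chi_j$ as functions on $\{t=0\}$, and extend them to $\mcM$ by the flow of $K_j=K_{y_j}$. In the chart of Lemma~\ref{charts} at $y_j$ they are functions of $x'$ alone, supported in $\{|x'|\leq C\epsilon^{-1/2}\}$, and their derivatives are $O(\sqrt\epsilon)$. Together with \eqref{close} this gives, for stationary $u$ in that chart,
\begin{equation}\label{comm}
\|P(\widetilde\chi_ju)-\widetilde\chi_j\mathring Pu\|_{l,\delta}\leq C(\sqrt\epsilon+\epsilon_1)\|u\|_{l+2,\delta}\;.
\end{equation}
Similarly, \eqref{comm} holds with $P$ and $\mathring P$ interchanged.

The norm of a $G$-invariant tensor field is computed on unit $g^+$-balls centred on $\{t=0\}$. Such a ball projects to a set of diameter $O(\epsilon)$ in $\R\times Y$. Hence it meets a bounded number of the supports of the $\widetilde\chi_j$, and some $\widetilde\chi_j$ equals one on it. A $G$-invariant $u$ is stationary in every chart, so Theorem~\ref{isomodel} yields
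\begin{align*}
\|u\|_{l+2,\delta}&\leq C\sup_j\|\mathring P(\widetilde\chi_ju)\|_{l,\delta}\\
&\leq C\|Pu\|_{l,\delta}+C(\sqrt\epsilon+\epsilon_1)\|u\|_{l+2,\delta}\;.
\end{align*}
For small $\epsilon_1$ this proves injectivity and the bound on the inverse.

For surjectivity, let $\Av$ denote averaging over $T$. It commutes with $P$. If $u$ is invariant under $K_j$, then $\Av u$ is $G$-invariant, because $K_j$ and $\operatorname{Lie}T$ span $\operatorname{Lie}G$. For $G$-invariant $f$ we define
\[
Sf=\Av\sum_j\widetilde\chi_j\,\mathring P^{-1}(\chi_jf)\;,
\]
where the $j$-th term is computed in the $j$-th chart and extended by zero. Then $Sf$ is $G$-invariant. The group $T$ acts by isometries of $g^+$ and preserves $\{t=0\}$, so the bound on overlaps gives $\|Sf\|_{l+2,\delta}\leq C\|f\|_{l,\delta}$.

The tensor field $\Av\sum_j\chi_jf$ is $G$-invariant and agrees with $f$ on $\{t=0\}$, so it equals $f$. By \eqref{comm},
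\[
\|PSf-f\|_{l,\delta}\leq C(\sqrt\epsilon+\epsilon_1)\|f\|_{l,\delta}\;.
\]
For small $\epsilon_1$ the operator $PS$ is invertible, and $P$ is onto.
\end{proof}

\section{The equations}

\subsection{The approximate solution}

Let $\kappa$ be a smooth $G$-invariant symmetric two-tensor field on the conformal boundary. We extend it to the collar independently of $\rho$, fix a cut-off function $\chi(\rho)$ equal to one near $\rho=0$, and set
\[
\g_0=\g_{\epsilon,q}+\chi(\rho)\rho^{-2}\kappa\;,\qquad \tau=\epsilon+\|\kappa\|_{C^6}\;.
\]
For small $\tau$ this is a Lorentzian metric, with conformal infinity $\hg_{\epsilon,q}+\kappa$, and $\|\g_0-\g_{\epsilon,q}\|_{5,0}\leq C\tau$.

\begin{lemma}\label{error}
For small $\tau$, the tensor field $E=\Ric(\g_0)+n\g_0$ satisfies $\|E\|_{1,2}\leq C\tau$.
\end{lemma}

\begin{proof}
By invariance it suffices to work in the charts of Lemma~\ref{charts}, on $\{|x'|\leq1\}$. Away from the boundary the claim follows from \eqref{close}, since $\zg$ solves \eqref{EE}.

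Near the boundary $\bar\g=\rho^2\g_0$ has the form $d\rho^2+\hg_\rho$, with
\[
\hg_\rho=\sigma_\rho(Dz,Dz)+\rho^2b^2\gamma_{\mu\nu}(\epsilon x')\,dx^\mu dx^\nu+\kappa\;.
\]
Since $|d\rho|_{\bar\g}=1$, the conformal change formula gives
\begin{equation}\label{conf}
E=\Ric(\bar\g)+(n-1)\rho^{-1}\bar\nabla^2\rho+\rho^{-1}(\Box_{\bar\g}\rho)\,\bar\g\;,\qquad
\bar\nabla^2\rho=\tfrac12\partial_\rho\hg_\rho\;.
\end{equation}
In coordinates which are smooth up to the boundary, the components of $E$ are therefore fixed smooth functions of $\hg_\rho$, of its derivatives up to order two, and of $\rho^{-1}\partial_\rho\hg_\rho$. By \eqref{FG} and \eqref{local} these quantities are bounded, and they differ by $O(\tau)$ from their values for $\zg$. The same is true after two further derivatives of type $\rho\partial_\rho$ or along the boundary. So the components of $E$ are $O(\tau)$, together with these derivatives. For a covariant two-tensor this is an estimate of weight two.
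\end{proof}

\subsection{The modified equation}

We fix the gauge by DeTurck's method, as in \cite{GL}. Put
\begin{gather*}
W[\g,\g_0]^\mu=\g^{\beta\nu}\big(\Gamma^\mu_{\beta\nu}(\g)-\Gamma^\mu_{\beta\nu}(\g_0)\big)\;,\\
\cE(\g)=\Ric(\g)+n\g-\tfrac12\mathcal L_{W[\g,\g_0]}\g\;,
\end{gather*}
where $\mathcal L$ is the Lie derivative. The operator $\cE$ preserves $G$-invariance. Since $W[\g_0,\g_0]=0$, the usual formula for the linearised Ricci tensor gives
\begin{equation}\label{taylor}
\cE(\g_0+h)=E+\tfrac12L_{\g_0}h+Q(h)\;.
\end{equation}
The remainder $Q$ is a smooth function of $(h,\nabla h,\nabla^2h)$ which vanishes to second order at zero, and its coefficients are uniformly bounded in $C^{1,\alpha}$. Hence, for small $h,h'\in C^{3,\alpha}_2$,
\begin{equation}\label{quad}
\|Q(h)-Q(h')\|_{1,4}\leq C\big(\|h\|_{3,2}+\|h'\|_{3,2}\big)\|h-h'\|_{3,2}\;.
\end{equation}
As $b$ is bounded below, the same estimate holds with weight two on the left.

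If $\cE(\g)=0$, the contracted Bianchi identity shows that
\begin{equation}\label{bianchi}
B_\g\,W[\g,\g_0]=0\;.
\end{equation}

\section{The construction}

\subsection{The general case}

\begin{theorem}\label{imp}
Fix a non-degenerate model and admissible data. There are $\tau_0,C>0$ such that, whenever $q\epsilon\leq n$ and $\tau=\epsilon+\|\kappa\|_{C^6}\leq\tau_0$, there is a non-singular $G$-invariant solution $\g$ of \eqref{EE} on $\R\times M_q$ with conformal infinity $\hg_{\epsilon,q}+\kappa$, satisfying
\begin{equation}\label{est}
W[\g,\g_0]=0\;,\qquad\|\g-\g_0\|_{3,2}\leq C\tau\;.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{isobundle} and \eqref{taylor}, the equation $\cE(\g_0+h)=0$ for $G$-invariant $h$ is equivalent to
\[
h=-2L_{\g_0}^{-1}\big(E+Q(h)\big)\;.
\]
By Lemma~\ref{error} and \eqref{quad}, there is $r_0>0$, independent of $\epsilon$, $q$ and $\kappa$, such that the right-hand side is a contraction of $\{\|h\|_{3,2}\leq r_0\}$ for small $\tau$. Its fixed point satisfies $\|h\|_{3,2}\leq C\tau$. Set $\g=\g_0+h$.

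In the charts of Lemma~\ref{charts}, $\g$ is stationary and close to $\zg$. So $\partial_{x^0}$ is timelike, and $\cE(\g)=0$ is a quasilinear elliptic system in the variables $(x',z)$. It follows that $\g$ is smooth.

The vector field $W[\g,\g_0]$ is $G$-invariant, belongs to $C^{2,\alpha}_2$, and solves \eqref{bianchi}. It vanishes by Theorem~\ref{isobundle}, so $\g$ solves \eqref{EE}. The components of $\rho^2h$ are $O(\rho^2)$, hence $\g$ and $\g_0$ have the same conformal infinity.

It remains to show that $\g$ is non-singular. Every point can be moved by $G$ to a point with $x=0$ in one of the charts. Along $\{x'=0\}$ the metric $\g$ is $O(\tau)$-close to $\zg$. Let $z(s)$ be a unit-speed curve in $X$ which runs from the given point to $\partial X$, and which is eventually a $\rho$-coordinate line. The two curves
\[
s\mapsto\Big(\pm2\int_0^s b(z(s'))^{-1}ds',\;0,\;z(s)\Big)
\]
are timelike, and they reach the conformal boundary at finite values of $x^0$.

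Next, every tangent vector $U$ satisfies $\cg(U,U)=\zg(U,U)+2b^{-2}\zg(U,\partial_{x^0})^2$. For small $\tau$ this implies
\[
g^+(U,U)\leq C\big(|\g(U,U)|+\g(U,\partial_{x^0})^2\big)\;.
\]
If $U$ is tangent to a geodesic, then $\g(U,U)$ is constant, and so is $\g(U,K)$ for each $K\in\operatorname{Lie}G$. The vectors $\partial_{x^0}$ of the various charts form a bounded subset of $\operatorname{Lie}G$. Thus $U$ is bounded with respect to the complete metric $g^+$, and $\g$ is geodesically complete.
\end{proof}

\begin{remark}\label{RCD}
Take $k=1$, let $Y$ be a point, let $\gamma=-dt^2$, and let the circle act trivially on $X$. By \cite{CDLS}, the static backgrounds of \cite[Theorem~1.1]{CD} can be brought to the form \eqref{FG}. Their non-degeneracy implies \eqref{ND}, by the Fredholm property in $L^2$. Here $\g_{\epsilon,q}=\zg$ with $x^0=t/\epsilon$. The choice $\kappa=-2\widehat\theta\,dx^0-\widehat\theta^2$ then gives the solutions of \cite{CD}, with the decay rates stated there, for $\widehat\theta$ small in $C^6$.
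\end{remark}

\subsection{Bundles of AdS solitons}

We now use the model \eqref{soliton}, which is non-degenerate by Proposition~\ref{gap}. The boundary of $M_q$ is $\Sigma/\Z_q$, and
\begin{equation}\label{bdry}
\hg_{\epsilon,q}=\epsilon^{-2}\gamma+\frac{4q^2}{n^2}A^2\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\xi$ be the generator of $S^1$, of period $2\pi$. After a $G$-invariant conformal rescaling we have $\hg(\xi,\xi)=1$. Then $A=\hg(\xi,\cdot)$ is a connection form, and $\hg=\gamma+A^2$ for a Lorentzian metric $\gamma$ on $\R\times Y$, where $Y=\Sigma/S^1$. A timelike vector projects to a timelike vector, so the data are admissible of type (I).

Take $\kappa=0$ and $\epsilon=n/(2q)$. By \eqref{bdry}, $\hg_{\epsilon,q}=\epsilon^{-2}\hg$, and Theorem~\ref{imp} applies for all large $q$.

For the last two statements, note that $F\leq b^2$ gives
\[
\g_0(\partial_t,\partial_t)=\epsilon^{-2}\big(b^2\gamma(\partial_t,\partial_t)+F\,A(\partial_t)^2\big)\leq\epsilon^{-2}b^2\,\hg(\partial_t,\partial_t)\;,
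\]
while
\[
\g_0^{-1}(dt,dt)=\epsilon^2b^{-2}\,\hg^{-1}(dt,dt)\;.
\]
The $g^+$-norms of $\partial_t$ and $dt$ are $O(b/\epsilon)$ and $O(\epsilon/b)$. By \eqref{est}, replacing $\g_0$ by $\g$ changes the two left-hand sides by $O(\epsilon)\,\epsilon^{-2}b^2$ and $O(\epsilon)\,\epsilon^2b^{-2}$ respectively. Since $\Sigma$ is compact, if $\partial_t$ or $dt$ is timelike for $\hg$, then it is timelike for $\g$ when $q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The data $\gamma=-(dt+\widehat\theta)^2+g_Y$ and $A$ are admissible of type (II). Take $q=1$ and $\epsilon=n\ell/2$. By \eqref{bdry}, $\hg_{\epsilon,1}=4n^{-2}(\ell^{-2}\gamma+A^2)$, and we apply Theorem~\ref{imp}. In every chart $\partial_t$ is a multiple of $\partial_{x^0}$, so it is timelike.
\end{proof}

\section{Uniqueness}\label{Suni}

\begin{proposition}\label{unique}
There is $r>0$, independent of $\epsilon$, $q$ and $\kappa$, with the following property for small $\tau$. Let $\g'$ be a $G$-invariant solution of \eqref{EE} with $\|\g'-\g_0\|_{3,2}\leq r$. Then $\g'$ is the pull-back of the metric $\g$ of Theorem~\ref{imp} by a $G$-equivariant diffeomorphism which extends continuously by the identity to the conformal boundary.
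\end{proposition}

\begin{proof}
For a small $G$-invariant vector field $Z\in C^{4,\alpha}_2$, let $\Phi_Z=\exp Z$, using the exponential map of $g^+$. This map is equivariant and uniformly $C^1$-close to the identity, so it is a diffeomorphism. Since $|Z|=O(\rho^2)$, it extends by the identity to the boundary. In $C^{2,\alpha}_2$ we have
\[
W[\g',\Phi_Z^*\g_0]=W[\g',\g_0]+B_{\g_0}Z+N(Z)\;,\qquad N(0)=0\;.
\]
The metric $\g_0$ is uniformly bounded in $C^{5,\alpha}$. Therefore, on $\{\|Z\|_{4,2}\leq r'\}$, the Lipschitz constant of $N$ is at most $C(r+r')$. Moreover $\|W[\g',\g_0]\|_{2,2}\leq Cr$. For small $r$, Theorem~\ref{isobundle} and the contraction principle give $Z$ with $\|Z\|_{4,2}\leq Cr$ for which the left-hand side vanishes.

The metric $\g''=(\Phi_Z)_*\g'$ then solves \eqref{EE} and $W[\g'',\g_0]=0$, so $\cE(\g'')=0$. It also satisfies $\|\g''-\g_0\|_{3,2}\leq Cr$. If $Cr\leq r_0$, uniqueness of the fixed point in the proof of Theorem~\ref{imp} gives $\g''=\g$.
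\end{proof}

\begin{remark}
Uniqueness cannot hold globally. In Theorem~\ref{main} let $\Sigma=Y'\times T$, where $T$ is a two-torus with spacelike orbits. The theorem applies to every circle in $T$. The resulting solution descends to the quotient by the subgroup $\Z_q$ of a complementary circle, which acts freely on $M_q$. For large $q$, the conformal infinity $\R\times\Sigma/(\Z_q\times\Z_q)$ therefore has at least any prescribed number of non-singular fillings. They are distinguished by the circle of $T$ which bounds a disc.
\end{remark}

\section{Polyhomogeneity}\label{Sphg}

\begin{theorem}
For small $\tau$, the metric $\rho^2\g$ of Theorem~\ref{imp} is $C^2$ up to the conformal boundary. If $\partial_t$ is timelike up to the boundary, then $\g$ is polyhomogeneous in suitable coordinates.
\end{theorem}

\begin{proof}
Fix $\epsilon$, $q$ and $\kappa$. Call a two-tensor field on the collar \emph{constant} if its components, in coordinates $\rho$ and boundary coordinates, are smooth and independent of $\rho$. Such a field has weight two. By \eqref{FG} and \eqref{conf}, $E=\chi E_0$ modulo $C^{1,\alpha}_3$, with $E_0$ constant and $G$-invariant.

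For constant $h_0$ one has $L_{\g_0}(\chi h_0)=\chi\,Ih_0$ modulo $C^{1,\alpha}_3$, where $I$ is the indicial map at weight two. It is computed in \cite[Section~2]{GL}, and the computation does not depend on the signature of the boundary metric. The map $I$ acts as multiplication by $2(n-2)$ on trace-free tangential tensors, by $2(n-2)+n+1$ on mixed ones, and by $2(n-2)+2n$ on the two remaining components. It is thus invertible.

Let $h_0=-2I^{-1}E_0$ and $h=\g-\g_0$. By \eqref{taylor} and \eqref{quad},
\[
L_{\g_0}(h-\chi h_0)\in C^{1,\alpha}_3\subset C^{1,\alpha}_{5/2}\;.
\]
Theorem~\ref{isobundle}, used with the weights $5/2$ and $2$, gives $h-\chi h_0\in C^{3,\alpha}_{5/2}$. So the $j$-th coordinate derivatives of $\rho^2(h-\chi h_0)$ are $O(\rho^{5/2-j})$ for $j\leq3$. Since $\rho^2(\g_0+\chi h_0)$ is $C^2$ up to the boundary, so is $\rho^2\g$.

If $\partial_t$ is timelike up to the boundary, write $\g=-V^2(dt+\theta)^2+g$. Then $\theta$ and $\rho^2(V^2d\varphi^2+g)$ are $C^2$ up to the boundary, with smooth boundary values. By \cite[Theorem~7.1]{CD}, a solution of \eqref{EE} with these properties is polyhomogeneous.
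\end{proof}

\appendix

\section{The curvature of the AdS soliton}

\begin{lemma}\label{curv}
For the Riemannian metric $\cg$ of the AdS soliton, with $s=b^{-n}$, the largest eigenvalue of $\cR$ on symmetric two-tensors is $1+\frac12(n-2)(n+1)s$. Moreover
\[
-\Delta b^{-\nu}=\big(\nu(n-\nu)+\nu^2s\big)b^{-\nu}\;.
\]
\end{lemma}

\begin{proof}
On functions of $b$ one has $\Delta f=b^{1-n}(b^{n-1}Ff')'$, which gives the second statement.

For the first, we may assume by continuity that $b>1$. The metric is a multiply warped product over an interval, with flat fibres. Its curvature operator is therefore diagonal in the orthonormal frame along $\partial_b$, $\partial_\psi$ and the $\partial_{x^\mu}$. The sectional curvatures are
\begin{align*}
K_{b\psi}&=-\tfrac12F''=-1+\tfrac12(n-1)(n-2)s\;,\\
K_{bx}=K_{\psi x}&=-F'/(2b)=-1-\tfrac12(n-2)s\;,\\
K_{xx}&=-F/b^2=-1+s\;.
\end{align*}
On off-diagonal tensors $\cR$ has the eigenvalues $-K_{b\psi}$, $-K_{bx}$ and $-K_{xx}$. On diagonal tensors it acts by $h_{ii}\mapsto\sum_{j\neq i}K_{ij}h_{jj}$. The eigenvectors there are:
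\begin{itemize}
\item the metric, with eigenvalue $-n$;
\item $(1,-1,0,\dots,0)$, with eigenvalue $-K_{b\psi}$;
\item the trace-free tensors in the $x$-directions, with eigenvalue $-K_{xx}$;
\item $\big(1,1,-\frac2{n-1},\dots,-\frac2{n-1}\big)$, with eigenvalue
\[
K_{b\psi}-2K_{bx}=1+\tfrac12(n-2)(n+1)s\;.
\]
\end{itemize}
The last eigenvalue is the largest of all.
\end{proof}

\end{document}
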